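\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbf R}
\def\eps{\epsilon}
\def\si{\sigma}
\def\Om{\Omega}
\def\grad{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\fa{\mathfrak a}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Div{\operatorname{div}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\nopagebreak}

\begin{document}

\title[Diffusion approximation with arbitrary scattering]{The Diffusion Approximation for the Linear Boltzmann Equation with an Arbitrary Nonnegative Scattering Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

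\begin{abstract}
We prove the diffusion approximation of the linear Boltzmann equation when the scattering coefficient is any bounded nonnegative measurable function of position. The convergence is strong for all square integrable data, with no symmetry of the diffusion matrix, and it holds in operator norm if the speeds are bounded below. No ergodicity assumption on the vacuum region is needed. For smooth inclusions with scattering rate at most $\delta_\eps$, the error in operator norm is $O((\eps+\delta_\eps)/t)$, which is optimal. Without semi-detailed balance, the limit may fail to exist even for a continuous positive kernel.
\end{abstract}

\maketitle

\section{Introduction}

Neutrons in a reactor and photons in an atmosphere are commonly described by a linear Boltzmann equation. In the diffusive scaling, the simplest example reads
$$
\partial_tf+\frac1\eps v\cdot\grad_xf+\frac{\si(x)}{\eps^2}\bigl(f-\la f\ra\bigr)=0\,,\qquad x\in\Om\subset\R^3\,,\quad |v|=1\,,
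$$
where $\la f\ra$ is the average of $f$ in $v$. For small $\eps$ one expects $f\simeq\rho-\frac\eps\si v\cdot\grad_x\rho$, with $\partial_t\rho=\Div_x(\frac1{3\si}\grad_x\rho)$. For smooth positive $\si$ this is classical: see \cite{LK,Pap,BLP,BSS}.

The formulas above lose their meaning where $\si$ vanishes. Bal \cite{Bal} studied nondiffusive inclusions by asymptotic expansions. The closest work to ours is that of Bardos, Bernard, Golse and Sentis \cite{BBGS}. They consider finitely many piecewise $C^1$ inclusions, away from $\partial\Om$, in a medium whose scattering rate is bounded below. In the inclusions they assume either a scattering rate much larger than $\eps^2$ or an ergodicity property of free transport. They prove weak convergence to a diffusion equation with infinite diffusivity in the inclusions. They obtain strong convergence for well prepared data, under a condition which makes the diffusion matrix symmetric. They ask whether this condition can be removed, and they raise the question of kernels without semi-detailed balance.

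The error estimates that we know of in this $L^2$ setting concern media without vacuum. For the stationary problem with a self-adjoint collision operator, Egger and Schlottbom \cite{ES} proved strong convergence with measurable coefficients, and the rate $O(\eps)$ with Lipschitz coefficients and isotropic sources in $L^p$, $p>3$. For the evolution problem, see Bardos and Phung \cite{BP} and Ouyang \cite{Ou}. The latter obtains the rate $\eps^{1/2}$ for smooth data, which is optimal when the incoming flux creates a boundary layer of order one.

\smallskip
\noindent{\sc Problem:} to find the diffusion limit for every bounded measurable $\si\ge0$, to prove strong convergence to it, and to determine the size of the error.

\smallskip
Theorems \ref{T1}--\ref{T3} below address this problem. The first one contains the diffusion limits of \cite{BBGS} and answers the question on strong convergence asked there. Theorem \ref{T4} shows that semi-detailed balance cannot simply be dropped.

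We keep the entropy method of \cite{BGPS,BBGS}, and the argument of \cite{BBGS} which compares the two energy balances, but we work mostly with resolvents, in the spirit of \cite{Ku}. We return to semigroups by Plancherel's theorem, as in the proof of the Gearhart--Pr\"uss theorem \cite{Pr}. Resolvent comparisons are used in \cite{KLT} for the related problem of waves with degenerate damping. Our main new tool is a compactness lemma which is uniform in the time frequency and needs neither velocity averaging nor any regularity of the set $\{\si=0\}$. The error estimate combines the Aubin--Nitsche duality argument with a Poincar\'e inequality on the chords of the inclusions.

\section{Presentation of the problem and main results}

\subsection{The linear Boltzmann equation and the scaling assumptions}

Let $\Om\subset\R^N$ be a bounded Lipschitz domain and $\mu$ a Borel probability measure on $\R^N$. We write $\la\phi\ra=\int\phi\,d\mu$ and $\phi^\perp=\phi-\la\phi\ra$, and we always assume that
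\begin{equation}\label{mu}
\la v\ra=0\,,\qquad 0<\la|v\cdot\xi|^2\ra<\infty\quad\hbox{for all }\xi\in\R^N\setminus\{0\}\,.
\end{equation}
Thus $\Sigma:=\la v\otimes v\ra$ is invertible. Let $X$ be the complex space $L^2(\Om\times\R^N;dxd\mu)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The norm over $D\times\R^N$ is $\|\cdot\|_D$. Functions are extended by $0$ outside $\Om$, and $\grad$ means $\grad_x$.

A measurable kernel $k(x,v,w)\ge0$ is \emph{admissible} if it satisfies the semi-detailed balance condition
\begin{equation}\label{SDB}
\int k(x,v,w)d\mu(w)=\int k(x,w,v)d\mu(w)=:a(x,v)
\end{equation}
with $a$ bounded. Its collision operator is
\begin{equation}\label{L}
L_x\phi(v)=\int k(x,v,w)(\phi(v)-\phi(w))d\mu(w)\,.
\end{equation}
The kernel of our problem is $k+r_\eps$, where $k$ and $r_\eps$ are admissible, with collision operators $L$ and $Q_\eps$. We make two assumptions.

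\smallskip
\noindent(K1) There are a bounded measurable function $\si\ge0$ on $\Om$ and a constant $\Lambda$ such that, for a.e. $x$ and all $\phi\in L^2(\mu)$,
$$
a(x,\cdot)\le\Lambda\si(x)\,,\qquad\Re\la\bar\phi L_x\phi\ra\ge\si(x)\la|\phi^\perp|^2\ra\,.
$$
(K2) $\delta_\eps:=\|\int r_\eps(\cdot,\cdot,w)d\mu(w)\|_{L^\infty}\to0$ as $\eps\to0$.

\smallskip
The sets $A=\{\si>0\}$ and $B=\{\si=0\}$ are merely measurable. They may touch $\partial\Om$, and $\si$ need not be bounded below on $A$.

A line parallel to $v\ne0$ meets $\Om$ in a union of open intervals. Let $T=v\cdot\grad$, with domain $D(T)$ made of the $f\in X$ such that $v\cdot\grad f\in X$ and such that $f$ vanishes at the entrance points of these intervals, for a.e. $v\neq0$ and a.e. line. Let $D_0$ be the space of the $f\in D(T)$ which also vanish at the exit points. The Boltzmann equation with absorbing boundary is
\begin{equation}\label{Bol}
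\partial_tf_\eps+G_\eps f_\eps=0\,,\qquad f_\eps(0)=f^{in}\,,\qquad G_\eps:=\frac1\eps T+\frac1{\eps^2}(L+Q_\eps)\,.
\end{equation}
Its solution is denoted by $f_\eps(t)=S_\eps(t)f^{in}$.

\subsection{Statement of the diffusion approximation}

For $x\in A$, define the vector field $b$ and the matrix $M$ by
$$
L_xb(x,v)=v\,,\qquad\la b\ra=0\,,\qquad M_{ij}(x)=\la v_ib_j\ra\,.
$$
The space of states with finite energy is
$$
\cV=\Bigl\{f\in D_0:\ f^\perp=0\hbox{ on }A\,,\ \ Tf=0\hbox{ on }B\,,\ \ \|\si^{-1/2}Tf\|_A<\infty\Bigr\}\,.
$$
By Lemma \ref{Lgrad} below, each $f\in\cV$ satisfies $Tf=v\cdot\grad_Af$ for a unique vector field $\grad_Af(x)$, which vanishes on $B$. The elements of $\cV$ which do not depend on $v$ form the subspace
$$
\cV_0=\Bigl\{\rho\in H^1_0(\Om):\ \grad\rho=0\hbox{ a.e. on }B\,,\ \ \int_A\frac{|\grad\rho|^2}\si dx<\infty\Bigr\}\,,
$$
on which $\grad_A=\grad$. We define a space $\cW$ and a bounded operator $Q$ in each of the following three cases.

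\smallskip
\noindent(I) $\cV=\cV_0$, and $r_\eps$ is arbitrary. Then $\cW=\cV_0$ and $Q=0$.

\noindent(II) $\Re\la\bar\phi\,Q_{\eps,x}\phi\ra\ge\gamma_\eps\la|\phi^\perp|^2\ra$ for a.e. $x\in B$ and all $\phi$, with $\gamma_\eps/\eps^2\to\infty$. Then $\cW=\cV_0$ and $Q=0$.

\noindent(III) $\mu(\{0\})=0$ and $\eps^{-2}Q_\eps$ converges in operator norm, for instance $r_\eps=0$. Then $\cW=\cV$ and $Q=\lim\eps^{-2}Q_\eps$.

\smallskip
Let $\cH$ be the closure of $\cW$ in $X$, let $\Pi$ be the orthogonal projection on $\cH$, and set
$$
\fa(f,\phi)=\int_AM\grad_Af\cdot\overline{\grad_A\phi}\,dx+(Qf,\phi)\,.
$$
The limit problem is to find $f\in C(\R_+;\cH)\cap L^2(\R_+;\cW)$ such that
\begin{equation}\label{Lim}
\frac d{dt}(f,\phi)+\fa(f,\phi)=0\quad\hbox{for all }\phi\in\cW\,,\qquad f(0)=\Pi f^{in}\,.
\end{equation}
It has a unique solution, denoted by $f(t)=S(t)f^{in}$.

\begin{thm}\label{T1}
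Assume (K1), (K2) and one of (I), (II), (III). Let $f^{in}\in X$ and $t_0>0$. As $\eps\to0$:

\noindent(a) $\sup_{t\ge t_0}\|f_\eps(t)-f(t)\|\to0$;

\noindent(b) $\eps^{-1}\sqrt\si f_\eps^\perp\to-\sqrt\si\,b\cdot\grad_Af$ strongly in $L^2((t_0,\infty);X)$;

\noindent(c) if $0\notin\supp\mu$, or $\inf_\Om\si>0$, or (II) holds and $\inf_A\si>0$, then
$$
\sup_{t\ge t_0}\|S_\eps(t)-S(t)\|_{X\to X}\to0\,.
$$
If $f^{in}\in\cH$, then (a) and (b) also hold with $t_0=0$.
\end{thm}

For the usual continuous distributions of velocities, case (I) always occurs.

\begin{thm}\label{T2}
Assume that $\mu(\{0\})=0$ and that no nonzero homogeneous polynomial vanishes on $\supp\mu$. Then $\cV=\cV_0$ for every $\Om$ and every $\si$.
\end{thm}

The error estimate requires some regularity.

\smallskip
\noindent(R1) $N\ge2$, $\Om$ is of class $C^2$, and $B$ is a finite, possibly empty, union of disjoint compact sets $B_l\subset\Om$, each of which is the closure of a connected open set of class $C^2$.

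\noindent(R2) $\inf_A\si>0$, $r_\eps=0$ on $A$, and $x\mapsto L_x$ is Lipschitz on $A$ for the operator norm of $L^2(\mu)$.

\noindent(R3) $\supp\mu$ is a compact subset of $\R^N\setminus\{0\}$, and $\mu\ge\mu_0$ for some rotation invariant positive measure $\mu_0\ne0$.

\begin{thm}\label{T3}
Assume (K1), (K2) and (R1)--(R3). Then (I) holds and, for all small $\eps$,
$$
\|S_\eps(t)-S(t)\|_{X\to X}\le C\,\frac{\eps+\delta_\eps}t\qquad\hbox{for all }t>0\,.
$$
This is optimal in the following sense. Let $B\ne\varnothing$. If $r_\eps=\delta_\eps\mathbf1_B$, then for each $t_0>0$ there is $c>0$ such that $\sup_{t\ge t_0}\|S_\eps(t)-S(t)\|\ge c(\eps+\delta_\eps)$ for small $\eps$. If $r_\eps=0$, there is $c>0$ such that $\|S_\eps(t)-S(t)\|\ge1$ for $0<t\le c\eps$.
\end{thm}

Our last result concerns the operator \eqref{L} without the condition \eqref{SDB}.

\begin{thm}\label{T4}
Let $\Om=(-1,1)$, let $\mu$ be uniform on $\{\pm1,\pm2\}$, and let $r_\eps=0$. There are a kernel $k$, continuous and positive on $\overline\Om$, even in $v$ and in $w$, and an initial datum $f^{in}\in C_c^\infty(\Om)$, such that the solution $f_\eps$ of \eqref{Bol} has no limit in the sense of distributions as $\eps\to0$.
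\end{thm}

\subsection{Remarks on the main results}

The setting of \cite{BBGS} is the special case $k=k_A\mathbf1_A$, with $r_\eps$ supported in $B$. Their assumption (H1) is (K2). Their (H2) implies (K1) with $\si=\mathbf1_A/(2C_K)$, and their (H3) implies (II), by \eqref{Dir} and the Cauchy--Schwarz inequality. Their (H4) requires $\mu(\{0\})=0$, and that a function on $\partial B_l$ taking equal values at both ends of almost every chord be constant. The trace of $f|_A$ is such a function for each $f\in\cV$, so (H4) implies (I). In these cases \eqref{Lim} is their variational problem. Note that the corrector in (b) involves $b$, and not the solution $b^*$ of the adjoint equation; the two are assumed equal in their strong convergence theorem.

Theorem \ref{T2} applies to the uniform measure on a sphere, to every absolutely continuous measure, and, if $N=2$, to every measure without atom at $0$ whose support contains infinitely many directions. For such measures both (H3) and (H4) are superfluous, whatever the shape of $B$.

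Condition (I) is the exact condition for the limit in vacuum to be macroscopic. Indeed, if $\mu(\{0\})=0$, $r_\eps=0$ and $f^{in}\in\cV\setminus\cV_0$, then $f(t)$ depends on $v$ for small $t$. This does happen. Take the example of \cite{BBGS} where (H4) fails: $B$ is the unit disc and $\mu$ is uniform on $\{\pm e_1,\pm e_2\}$. Let $k=\mathbf1_A$ and let $\chi\in C^\infty_c(\Om)$ equal $1$ near $B$. The function equal to $\chi x_2^2$ on $A$, to $x_2^2$ on $B\times\{\pm e_1\}$ and to $1-x_1^2$ on $B\times\{\pm e_2\}$ lies in $\cV\setminus\cV_0$. If $r_\eps=\delta_\eps\mathbf1_B$ and $\delta_\eps/\eps^2\to\gamma\in[0,\infty]$, cases (II) and (III) give a different limit for each $\gamma$. Hence a case distinction is unavoidable in Theorem \ref{T1}.

Statement (c) also needs a hypothesis. If $B$ contains a ball, $r_\eps=0$ and $0\in\supp\mu$, then slow enough particles stay in that ball up to time $t$. Therefore $\|S_\eps(t)\|=1$, whereas $\|S(t)\|<1$.

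\section{The collision integral and the diffusion matrix}

Let $k$ be admissible. By \cite[Lemma 3.1]{BBGS}, $L_x^*$ is the collision operator of $k(x,w,v)$, one has $L_x1=L_x^*1=0$, and
\begin{equation}\label{Dir}
\Re\la\bar\phi L_x\phi\ra=\tfrac12\iint k(x,v,w)|\phi(v)-\phi(w)|^2d\mu(v)d\mu(w)\,.
\end{equation}
Applying the Cauchy--Schwarz inequality in \eqref{L} then gives
\begin{equation}\label{CS}
\la|L_x\phi|^2\ra\le2\|a(x,\cdot)\|_\infty\Re\la\bar\phi L_x\phi\ra\,.
\end{equation}

Set $\tilde L=\si^{-1}L$ on $A$ and $\tilde L=0$ on $B$. By (K1) and \eqref{CS}, $\|\tilde L\|\le2\Lambda$. Moreover $\tilde L$ is coercive, with constant $1$, on the functions supported in $A$ with zero average in $v$. The Lax--Milgram lemma provides $b$, and also $b^*$ with $L_x^*b^*=v$ and $\la b^*\ra=0$. Both $\si b$ and $\si b^*$ belong to $L^\infty(A;L^2(\mu))$.

One has $\la v_ib^*_j\ra=\la b_iv_j\ra=M_{ji}$. For $\xi\in\mathbf C^N$, $\Re(M\xi\cdot\bar\xi)=\Re\la\overline{b\cdot\xi}\,L_x(b\cdot\xi)\ra$. Hence \eqref{CS} gives
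\begin{equation}\label{M}
|M(x)|\le\frac C{\si(x)}\,,\qquad\Re(M(x)\xi\cdot\bar\xi)\ge\frac{\la|v\cdot\xi|^2\ra}{2\Lambda\si(x)}\,.
\end{equation}

The entropy production is $\cD_\eps(f):=\eps^{-2}\Re((L+Q_\eps)f,f)$. By (K1) and \eqref{CS},
\begin{equation}\label{Ent}
\|\eps^{-1}\sqrt\si f^\perp\|^2\le\cD_\eps(f)\,,\quad\|\eps^{-1}Lf\|^2\le C\cD_\eps(f)\,,\quad\|\eps^{-1}Q_\eps f\|^2\le2\delta_\eps\cD_\eps(f)\,.
\end{equation}

\section{Existence and uniqueness theory}

\subsection{The Boltzmann equation}

The operator $-T$ generates the free transport semigroup. Its adjoint is given by $T^*=-v\cdot\grad$, with the condition of vanishing at the exit points. Thus $D_0=D(T)\cap D(T^*)$. Integration along lines shows that $\Re(Tf,f)\ge0$ on $D(T)$, with equality if and only if $f\in D_0$.

Since $L+Q_\eps$ is bounded and accretive, $S_\eps(t)$ is a contraction semigroup on $X$, and
\begin{equation}\label{EI}
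2\int_{t_0}^\infty\cD_\eps(f_\eps(t))dt\le\|f_\eps(t_0)\|^2\,.
\end{equation}
By the maximum principle, $S_\eps(t)$ is also a contraction in $L^\infty$. We set $R_\eps(z)=(z+G_\eps)^{-1}$ for $\Re z>0$.

\begin{lem}\label{Lline}
Let $f\in D(T)$, $\tau\in\R$ and $F=(i\tau+T)f$. For $v\ne0$ and $y\perp v$, set $f^\sharp(y,v)=\sup_s|f(y+sv,v)|$. Then, for a.e. $v\ne0$,
$$
|v|\int_{v^\perp}f^\sharp(y,v)^2dy\le2\int_\Om|f||F|(x,v)\,dx\,.
$$
Consequently
\begin{equation}\label{line}
|v|\int_\Om|f|^2dx\le2\operatorname{diam}(\Om)\int_\Om|f||F|\,dx\,.
\end{equation}
\end{lem}

\begin{proof}
One has $\frac d{ds}|f(y+sv,v)|^2=2\Re(\bar fF)$ and $dx=|v|\,dsdy$. Integrate from the entrance point.
\end{proof}

\subsection{The limit problem}

\begin{lem}\label{Lgrad}
Let $f\in D(T)$ satisfy $f^\perp=0$ on $A$. There is a unique $\grad_Af\in L^2(A)^N$ such that $Tf=v\cdot\grad_Af$ on $A\times\R^N$.
\end{lem}

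\begin{proof}
Let $\rho=\mathbf1_A\la f\ra$ and $\partial^s_e\rho=s^{-1}(\rho(\cdot+se)-\rho)$. Let $Y$ be the set of $e\in\R^N$ for which $\partial^s_e\rho$ converges in measure on $A$ as $s\to0$, and call the limit $\partial_e\rho$. One has
$$
\partial^s_{e+e'}\rho(x)=\partial^s_e\rho(x+se')+\partial^s_{e'}\rho(x)\,.
$$
Since $|A\setminus(A-se')|\to0$, and since translations are continuous for convergence in measure, $Y$ is a vector space and $e\mapsto\partial_e\rho$ is linear.

For a.e. $v$, the function $f(\cdot,v)$ equals $\rho$ on $A$, and its difference quotients in the direction $v$ converge to $Tf(\cdot,v)$ in $L^2_{loc}(\Om)$. Hence $v\in Y$ and $\partial_v\rho=Tf(\cdot,v)$ on $A$. By \eqref{mu}, $Y=\R^N$. Thus $Tf$ is linear in $v$ on $A$, and $\grad_Af=\Sigma^{-1}\la vTf\ra$.
\end{proof}

The space $\cW$ is a Hilbert space for the norm $\|\si^{-1/2}\grad_Af\|_A$, because $\|f\|\le C\|\grad_Af\|$ on $\cW$. This last bound is Poincar\'e's inequality if $\cW=\cV_0$, and follows from \eqref{line} in case (III). By \eqref{M}, the form $\fa$ is bounded and coercive on $\cW$. Hence \eqref{Lim} is well posed, $S(t)$ is a holomorphic semigroup on $\cH$, and
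\begin{equation}\label{EL}
\|S(t)\|\le e^{-ct}\,,\qquad2\int_{t_0}^\infty\Re\fa(f,f)dt=\|f(t_0)\|^2\,.
\end{equation}
The Laplace transform $u=R(z)g$ of $S(t)g$ solves $z(u,\phi)+\fa(u,\phi)=(g,\phi)$ for all $\phi\in\cW$. Taking $\phi=u$ gives
\begin{equation}\label{R}
|z|\,\|R(z)g\|+\|R(z)g\|_\cW\le C\|g\|\qquad\hbox{for }\Re z>0\,.
\end{equation}
We write $\Delta_\eps(z)=R_\eps(z)-R(z)$.

After the change $v\to-v$, the operator $G_\eps^*$ satisfies the same assumptions as $G_\eps$, with the same space $\cW$ and the adjoint form of $\fa$. Our results on $\Delta_\eps(z)$ therefore also hold for $\Delta_\eps(z)^*$.

\section{Diffusion approximation: proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{A compactness lemma}

\begin{lem}\label{Lcomp}
Let $f_n\in D(T)$ converge weakly to $f$ in $X$, and let $\tau_n\to\tau\in[-\infty,\infty]$. Assume that
$$
(i\tau_n+T)f_n=F_n=\sqrt\si\,p_n+e_n\,,
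$$
where $p_n$ is bounded in $X$, $e_n\to0$ in $X$, and $\sqrt\si f_n^\perp\to0$ in $X$. Then $\sqrt\si(f_n-f)$ and $|v|^{1/2}(f_n-f)$ tend to $0$ in $X$. If $\tau=\pm\infty$, then $(\si+|v|)f=0$.
\end{lem}

\begin{proof}
We may pass to subsequences. Fix $\theta>0$, and set $A_\theta=\{\si\ge\theta\}$ and $u_n=\mathbf1_{A_\theta}\la f_n\ra$.

\step{Step 1: choice of finitely many velocities.}
By \eqref{mu}, no closed half-space bounded by a hyperplane through $0$ has full measure. So $0$ is interior to the convex hull of finitely many points of $\supp\mu\setminus\{0\}$, and this persists when these points are slightly moved. Along a subsequence, $\sqrt\si f_n^\perp(\cdot,v)\to0$ in $L^2(\Om)$ for a.e. $v$. Fatou's lemma for $\mu^{\otimes m}$ then provides nonzero velocities $v_1,\dots,v_m$ and a further subsequence with the following properties:
\begin{itemize}
\item $v_1,\dots,v_N$ is a basis, and $\sum\alpha_jv_j=0$ with $\alpha_j\ge0$, $\sum\alpha_j=1$;
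\item $f_n(\cdot,v_j)$ and $F_n(\cdot,v_j)$ are bounded in $L^2(\Om)$, and the equation and Lemma \ref{Lline} hold at $v=v_j$;
\item $\mathbf1_{A_\theta}f_n(\cdot,v_j)-u_n\to0$ in $L^2(\Om)$.
\end{itemize}

\step{Step 2: uniform integrability.}
Let $\pi_j$ be the orthogonal projection on $v_j^\perp$. Then
$$
|u_n(x)|\le\min_{j\le N}f_n^\sharp(\pi_jx,v_j)+\sum_{j\le N}\mathbf1_{A_\theta}(x)|f_n^\perp(x,v_j)|\,.
$$
The sum tends to $0$ in $L^2$. By Lemma \ref{Lline} and Gagliardo's inequality \eqref{Gag}, the minimum is bounded in $L^{2N/(N-1)}$ (in $L^\infty$ if $N=1$). Hence $|u_n|^2$ is uniformly integrable.

\step{Step 3: translations.}
Let $U_j(s)u=e^{i\tau_ns}u(\cdot+sv_j)$, which is an isometry of $L^1(\R^N)$. If the segment $[x,x+sv_j]$ lies in $\Om$, then
$$
e^{i\tau_ns}f_n(x+sv_j,v_j)-f_n(x,v_j)=\int_0^se^{i\tau_ns'}F_n(x+s'v_j,v_j)ds'\,.
$$
We use this identity when both ends of the segment are in $A_\theta$. The other points $x$ at which $U_j(s)u_n-u_n$ may be nonzero form a set independent of $n$, whose measure tends to $0$ with $s$. On that set we use the $L^2$ bound on $u_n$. We obtain
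\begin{equation}\label{trans}
\|U_j(s)u_n-u_n\|_{L^1}\le\varpi(|s|)+o(1)\,,
\end{equation}
where $\varpi$ is nondecreasing, $\varpi(0+)=0$, and $o(1)\to0$ as $n\to\infty$ uniformly in $s$.

If $\tau$ is finite, \eqref{trans} and the Riesz--Kolmogorov theorem show that $u_n$ is relatively compact in $L^1$. If $\tau$ is infinite, we go around a closed polygon. Since $\prod_jU_j(\alpha_js)=e^{i\tau_ns}$, the choice $s=\pi/|\tau_n|$ gives
$$
2\|u_n\|_{L^1}\le m\,\varpi(\pi/|\tau_n|)+o(1)\to0\,.
$$
In both cases $u_n$ converges in $L^2$, by Step 2. As $\theta$ is arbitrary, $\sqrt\si(f_n-f)\to0$, and $\sqrt\si f=0$ if $\tau$ is infinite.

\step{Step 4: propagation into $B$.}
If $\tau$ is infinite, \eqref{line} gives $\||v|^{1/2}f_n\|^2\le C(\|\sqrt\si f_n\|+\|e_n\|)\to0$. If $\tau$ is finite, let $p_n\rightharpoonup p$. Then $f\in D(T)$ and
$$
(i\tau+T)(f_n-f)=\sqrt\si(p_n-p)+e_n+i(\tau-\tau_n)f_n\,.
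$$
By \eqref{line}, $\||v|^{1/2}(f_n-f)\|^2\le C\|\sqrt\si(f_n-f)\|+o(1)\to0$.
\end{proof}

\subsection{Convergence of the resolvents}

Let $Z_\theta=\{(x,v):\si(x)<\theta,\ |v|<\theta\}$, from which we remove $B\times\R^N$ in case (II). Let $P_\theta$ be the multiplication by the indicator function of the complement of $Z_\theta$.

The set $B\times\{0\}$ is negligible in case (III). It is also negligible in case (I), since otherwise its indicator function would belong to $\cV\setminus\cV_0$. Thus in all cases the measure $|Z_\theta|$ tends to $0$ with $\theta$. The hypothesis of Theorem \ref{T1} (c) implies that $P_\theta=I$ for small $\theta$.

\begin{prop}\label{Pres}
For each $\theta>0$, as $\eps\to0$,
$$
\sup_{\Re z=1}\bigl(\|P_\theta\Delta_\eps(z)\|+\|\Delta_\eps(z)P_\theta\|\bigr)\to0\,.
$$
Moreover $\Delta_\eps(z)g\to0$ for each $g\in X$ and each $z$ with $\Re z=1$.
\end{prop}

\begin{proof}
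By duality it suffices to treat $P_\theta\Delta_\eps$. Let $\eps_n\to0$, $\Re z_n=1$ and $\|g_n\|\le1$. We must show that $P_\theta\Delta_{\eps_n}(z_n)g_n\to0$ along a subsequence. Set
$$
f_n=R_{\eps_n}(z_n)g_n\,,\qquad q_n=\eps_n^{-1}\sqrt\si f_n^\perp\,,\qquad\tau_n=\eps_n\Im z_n\,.
$$

\step{Step 1: bounds and compactness.}
The energy identity gives
$$
\|f_n\|^2+\eps_n^{-1}\Re(Tf_n,f_n)+\cD_{\eps_n}(f_n)\le1\,.
$$
We may assume that $f_n,q_n,g_n$ converge weakly to $f,q,g$, that $\tau_n\to\tau\in[-\infty,\infty]$, and that $z_n$ converges or tends to infinity. The equation reads
$$
(i\tau_n+T)f_n=-\sqrt\si\tilde Lq_n+\eps_n(g_n-f_n)-\eps_n^{-1}Q_{\eps_n}f_n\,.
$$
By \eqref{Ent} and (K2), Lemma \ref{Lcomp} applies. It gives $f_n\to f$ in $L^2$ of $\{\si\ge\theta\}$ and of $\{|v|\ge\theta\}$, for every $\theta>0$.

In case (II) we also have $\|f_n^\perp\|_B^2\le\eps_n^2/\gamma_{\eps_n}\to0$. Since $\mu(\{|v|\ge\theta'\})>0$ for small $\theta'$, it follows that $f_n\to f$ on $B\times\R^N$, and that $f^\perp=0$.

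In all cases, therefore, $P_\theta(f_n-f)\to0$ and $f^\perp=0$ on $A$. Moreover $(\si+|v|)f=0$ implies $f=0$.

\step{Step 2: the case $\tau\ne0$.}
If $\tau$ is infinite, then $f=0$ by Lemma \ref{Lcomp}. If $\tau$ is finite, then $f\in D(T)$ and
\begin{equation}\label{limeq}
(i\tau+T)f=-\sqrt\si\tilde Lq\,.
\end{equation}
Averaging in $v$ and using Lemma \ref{Lgrad} gives $\tau\la f\ra=0$ on $A$. For $\tau\ne0$ we get $\sqrt\si f=0$, then $|v|f=0$ by \eqref{line}, and so $f=0$.

\step{Step 3: the case $\tau=0$.}
The nonnegative quadratic form $\Re(T\cdot,\cdot)$ is weakly lower semicontinuous on $D(T)$. Hence $\Re(Tf,f)=0$, that is, $f\in D_0$. With \eqref{limeq} and Step 1, this shows that $f\in\cW$. Since $\la q\ra=0$, \eqref{limeq} also gives $q=-\sqrt\si\,b\cdot\grad_Af$.

Let $\phi\in\cW$. Then $L^*\phi=0$ and $T^*\phi=-v\cdot\grad_A\phi$, so that
$$
z_n(f_n,\phi)-(q_n,\si^{-1/2}v\cdot\grad_A\phi)+\eps_n^{-2}(Q_{\eps_n}f_n,\phi)=(g_n,\phi)\,.
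$$
In cases (I) and (II) one has $Q_{\eps_n}^*\phi=0$. In all cases, the second and third terms together converge to $\fa(f,\phi)$. If $z_n\to z$, we conclude that $f=R(z)g$. If $z_n\to\infty$, then $f$ is orthogonal to $\cW$, so $f=0$.

\step{Step 4: conclusion.}
If $z_n\to\infty$, then $f=0$, and $R(z_n)g_n\to0$ by \eqref{R}. If $z_n\to z$, then $R(z_n)g_n$ is bounded in $\cW$ and converges weakly to $R(z)g=f$. Lemma \ref{Lcomp} with $\tau_n=0$ gives $P_\theta(R(z_n)g_n-f)\to0$, as in Step 1. This proves the first statement.

If $g$ is bounded, then $\|(I-P_\theta)R_\eps(z)g\|\le|Z_\theta|^{1/2}\|g\|_\infty$. Letting $\eps\to0$ and then $\theta\to0$ proves the second statement for such $g$, and for all $g$ by density.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\step{Step 1: from resolvents to semigroups.}
Denote by $\|\cdot\|_{p,\lambda}$ the $L^p$ norm of $X$-valued functions on the line $\Re z=\lambda>0$. By Plancherel's theorem and \eqref{R},
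\begin{equation}\label{Pl}
\|R_\eps g\|_{2,\lambda}^2\le\frac\pi\lambda\|g\|^2\,,\quad\|R_\eps^*g\|_{2,\lambda}^2\le\frac\pi\lambda\|g\|^2\,,\quad\int_{\Re z=\lambda}\|R(z)\|^2|dz|\le\frac C\lambda\,.
\end{equation}
The Laplace transform of $t^2(S_\eps(t)-S(t))$ is $2(R_\eps^3-R^3)$, and
$$
R_\eps^3-R^3=R_\eps\Delta_\eps R_\eps+R_\eps R\Delta_\eps+\Delta_\eps R^2\,.
$$
By \eqref{Pl}, each of these terms, applied to $g$ and tested against $h\in X$, is integrable on the line. Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{inv}
t^2\|(S_\eps(t)-S(t))g\|\le Ce^{\lambda t}\Bigl(\frac{\|\Delta_\eps R_\eps g\|_{2,\lambda}+\|R\Delta_\eps g\|_{2,\lambda}}{\sqrt\lambda}+\|\Delta_\eps R^2g\|_{1,\lambda}\Bigr)\,.
\end{equation}
In particular
\begin{equation}\label{inv2}
\|S_\eps(t)-S(t)\|\le\frac{Ce^{\lambda t}}{\lambda t^2}\sup_{\Re z=\lambda}\|\Delta_\eps(z)\|\,.
\end{equation}

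\step{Step 2: proof of (a) and (c).}
Take $\lambda=1$ and $g$ bounded. The last two terms in \eqref{inv} tend to $0$, by Proposition \ref{Pres} and dominated convergence. For the first one, Plancherel's theorem and the maximum principle give $\|(I-P_\theta)R_\eps g\|_{2,1}^2\le\pi|Z_\theta|\|g\|_\infty^2$. Hence
$$
\|\Delta_\eps R_\eps g\|_{2,1}\le C\sup_{\Re z=1}\|\Delta_\eps(z)P_\theta\|\,\|g\|+C|Z_\theta|^{1/2}\|g\|_\infty\,.
$$
Thus $S_\eps(t)g\to S(t)g$ uniformly on compact subsets of $(0,\infty)$, and this extends to all $g\in X$ by density. If $P_\theta=I$, then \eqref{inv2} gives the same convergence in operator norm. Large times are covered because $\|S_\eps(t)g\|$ is nonincreasing and $\|S(t)\|\le e^{-ct}$.

Finally, $\|(S_\eps(t)-I)R_\eps(1)g\|\le2t\|g\|$, $R_\eps(1)g\to R(1)g$, and the range of $R(1)$ is dense in $\cH$. So the convergence is uniform down to $t=0$ when $f^{in}\in\cH$.

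\step{Step 3: proof of (b).}
By \eqref{EI}, $q_\eps=\eps^{-1}\sqrt\si f_\eps^\perp$ is bounded in $L^2((t_0,\infty);X)$. Let $q$ be a weak limit point. Multiplying \eqref{Bol} by $\eps$ and passing to the limit in the sense of distributions gives $Tf=-\sqrt\si\tilde Lq$. Hence $q=-\sqrt\si\,b\cdot\grad_Af$, and
$$
\Re(\tilde Lq,q)+\Re(Qf,f)=\Re\fa(f,f)\,.
$$
On the other hand $\cD_\eps(f_\eps)=\Re(\tilde Lq_\eps,q_\eps)+\eps^{-2}\Re(Q_\eps f_\eps,f_\eps)$. By (a) and Fatou's lemma, the lower limit of the time integral of the last term is at least $\int_{t_0}^\infty\Re(Qf,f)dt$. Comparing \eqref{EI} with \eqref{EL}, we find
$$
\limsup_{\eps\to0}\int_{t_0}^\infty\Re(\tilde Lq_\eps,q_\eps)dt\le\int_{t_0}^\infty\Re(\tilde Lq,q)dt\,.
$$
This quadratic form is equivalent to the squared norm on functions supported in $A$ with zero average in $v$. Therefore $q_\eps\to q$ strongly. \qed

\subsection{Proof of Theorem \ref{T2}}

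The idea is that $\grad_Af$ lies in the kernel of the longitudinal ray transform, which consists of gradients \cite{Sh}. As in \cite{SSW}, analyticity allows one to use only part of the directions.

Let $f\in\cV$ and $E=\grad_Af$. Since $f\in D_0$, the equation $v\cdot\grad f=v\cdot E$ holds in all of $\R^N$. Both $E$ and $f(\cdot,v)$ have compact support. Their Fourier transforms are therefore entire and, for a.e. $v$,
\begin{equation}\label{ray}
i(v\cdot\xi)\hat f(\xi,v)=v\cdot\hat E(\xi)\qquad\hbox{for all }\xi\in\R^N\,.
\end{equation}
Let $P$ be a homogeneous term of the Taylor series of $\hat E$ at $0$. By \eqref{ray}, $v\cdot P(\xi)=0$ for all $\xi\perp v$. For each $e\in\R^N$, the homogeneous polynomial
$$
v\mapsto v\cdot P\bigl(|v|^2e-(v\cdot e)v\bigr)
$$
thus vanishes on $\supp\mu$, hence identically. So $v\cdot P(\xi)=0$ for all orthogonal pairs $(v,\xi)$.

It follows that $\hat E(\xi)=i\xi\,h(\xi)$ for $\xi\ne0$, with $h$ scalar. By \eqref{ray}, $\hat f(\cdot,v)=h$ a.e., for a.e. $v\ne0$. Hence $f$ does not depend on $v$. \qed

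\section{The error estimate: proof of Theorem \ref{T3}}

A homogeneous polynomial which vanishes on a sphere centered at $0$ is zero. So (R3) and Theorem \ref{T2} give (I). The elements of $\cV_0$ are the functions of $H^1_0(\Om)$ which are constant on each $B_l$.

Set $\eta=\eps+\delta_\eps$, which we assume small. We shall prove that
\begin{equation}\label{goal}
\sup_{\Re z>0}\|\Delta_\eps(z)\|\le C\eta\,.
\end{equation}
The upper bound in Theorem \ref{T3} then follows from \eqref{inv2} with $\lambda=1/t$.

Let $A^\ell=\{x\in A:\dist(x,\partial A)<\ell\}$. Let $\chi_\ell=\min(1,\dist(\cdot,\partial A)/\ell)$ on $A$ and $\chi_\ell=0$ elsewhere. Integration along the normals gives, for $u\in H^1(A)$ and small $\ell$,
\begin{equation}\label{layer}
\|u\|_{A^\ell}\le C\bigl(\ell^{1/2}\|u\|_{L^2(\partial A)}+\ell\|\grad u\|_A\bigr)\,.
\end{equation}
The same inequality holds separately near $\partial\Om$ and near each $\partial B_l$.

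\subsection{Approximation by macroscopic states}

For $w$ in $D(T)$ or $D(T^*)$, set
$$
\cN(w)=\eps^{-1}\|w^\perp\|_A+\|v\cdot\grad w\|_A+\eta^{-1/2}\|v\cdot\grad w\|_B\,.
$$

\begin{lem}\label{LJ}
For each such $w$ there is $J\in\cV_0$ with
$$
\|J\|_{H^1}\le C\cN(w)\,,\qquad\|w-J\|_A\le C\eta\,\cN(w)\,,\qquad\|w-J\|\le C\eta^{1/2}\cN(w)\,.
$$
\end{lem}

\begin{proof}
Assume that $\cN(w)\le1$. Then $\|w\|\le C$ by \eqref{line}. In $A$,
$$
\Sigma\grad\la w\ra=\la v\,(v\cdot\grad w)\ra-\Div\la v\otimes v\,w^\perp\ra\,.
$$
The first term on the right is $O(1)$ in $L^2(A)$ and the second is $O(\eps)$ in $H^{-1}(A)$. Lemma \ref{LCM} provides $\rho$ with $\|\rho\|_{H^1(A)}\le C$ such that $u=w-\rho$ satisfies $\|u\|_A\le C\eps$. Extend the normal field $n$ of $\partial A$ to a $C^1$ field, and apply Green's formula to $(v\cdot n)|u|^2$. This gives
\begin{equation}\label{tr}
\int_{\partial A}\la(v\cdot n)^2|u|^2\ra dS\le C\|u\|_A\bigl(\|u\|_A+\|v\cdot\grad u\|_A\bigr)\le C\eps\,.
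\end{equation}

On $\partial\Om$, one has $u=-\rho$ either for all incoming or for all outgoing velocities. Hence $\|\rho\|^2_{L^2(\partial\Om)}\le C\eps$.

If $[x,y]$ is a chord of $B_l$ with the direction of $v$, then
$$
\rho(y)-\rho(x)=u(x,v)-u(y,v)+\frac1{|v|}\int_{[x,y]}v\cdot\grad w\,.
$$
We insert this in the chord energy $\cC(\rho)$ of Lemma \ref{Lchord}, and average over the speeds with respect to $\mu_0$. The map $x\mapsto y$ preserves the measure $|v\cdot n|dS$. So \eqref{tr} gives $\cC(\rho)\le C(\eps+\|v\cdot\grad w\|_B^2)\le C\eta$. By Lemma \ref{Lchord}, there are constants $c_l$ with $\|\rho-c_l\|^2_{L^2(\partial B_l)}\le C\eta$.

Let $c=c_l$ near $\partial B_l$ and $c=0$ near $\partial\Om$. By \eqref{layer}, $\|\rho-c\|_{A^\eta}\le C\eta$. Define $J=c_l$ on $B_l$, $J=c+\chi_\eta(\rho-c)$ on $A^\eta$, and $J=\rho$ elsewhere. The first two estimates follow. Finally, \eqref{line} applied to $w-J$ gives
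$$
\|w-J\|^2\le C\|w-J\|_A+C\eta^{1/2}\|w-J\|\,,
$$
which yields the third.
\end{proof}

\subsection{Low frequencies}

Let $\Re z>0$ and $\eps|z|\le1$, and set $\kappa=\|\Delta_\eps(z)\|$. Take $g,h$ with $\|g\|,\|h\|\le1$, and let $\rho=R(z)g$ and $\psi=R(z)^*h$.

By (R2), $b$ and $b^*$ are Lipschitz on $A$ with values in $L^2(\mu)$, and $M$ is Lipschitz. In $A$ one has $-\Div(M\grad\rho)=\la g\ra-z\rho$, with locally constant boundary values. By \eqref{R}, elliptic regularity and \eqref{layer},
\begin{equation}\label{H2}
|z|\,\|\rho\|+\|\rho\|_{H^2(A)}\le C\,,\qquad\|\grad\rho\|_{A^\eta}\le C\eta^{1/2}\,.
\end{equation}
The same bounds hold for $\psi$.

\step{Step 1: the residual.}
With $\chi=\chi_\eta$, set
$$
\beta=\chi\,b\cdot\grad\rho\,,\quad\beta^*=\chi\,b^*\cdot\grad\psi\,,\quad\rho^a=\rho-\eps\beta\,,\quad\psi^a=\psi+\eps\beta^*\,.
$$
These functions belong to $D_0$. By \eqref{H2}, $T\beta$ is the sum of a term $O(1)$ supported in $A$ and a term $O(\eta^{-1/2})$ supported in $A^\eta$. Since $Q_\eps\rho^a=0$,
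$$
\cE:=(z+G_\eps)\rho^a-g=z\rho-g-T\beta-\eps z\beta+\eps^{-1}(1-\chi)v\cdot\grad\rho\,.
$$
In particular
\begin{equation}\label{E0}
\|\eps\cE\|_A\le C\eta^{1/2}\,,\qquad\|\eps\cE\|_B\le C\eps\,.
\end{equation}

For $J\in\cV_0$, one has $(z\rho-g,J)=-(b\cdot\grad\rho,v\cdot\grad J)_A$ and $(T\beta,J)=-(\beta,v\cdot\grad J)$. Hence, for all $w\in X$,
\begin{align*}
(\cE,w)={}&-((1-\chi)b\cdot\grad\rho,v\cdot\grad J)_A+\eps^{-1}((1-\chi)v\cdot\grad\rho,w^\perp)_A\\
&+(z\rho-g-T\beta,w-J)-\eps z(\beta,w^\perp)\,.
\end{align*}
With $J$ given by Lemma \ref{LJ}, each of the four terms is $O(\eta^{1/2}\cN(w))$. With $w=\psi^a$ and $J=\psi$, we use \eqref{H2} for both $\rho$ and $\psi$: the first two terms are $O(\eta)$ and the last two are $O(\eps)$. Thus
\begin{equation}\label{E1}
|(\cE,w)|\le C\eta^{1/2}\cN(w)\quad\hbox{on }D(T)\cup D(T^*)\,,\qquad|(\cE,\psi^a)|\le C\eta\,.
\end{equation}

\step{Step 2: the energy estimate.}
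The remainder $w=R_\eps(z)g-\rho^a$ satisfies $(z+G_\eps)w=-\cE$ and $\|w\|\le\kappa+C\eps$. By \eqref{E1}, $\cD_\eps(w)\le C\eta^{1/2}\cN(w)$. On the other hand
$$
Tw=-\eps\cE-\eps zw-\eps^{-1}(L+Q_\eps)w\,,
$$
and $L=0$ on $B$. So \eqref{Ent} and \eqref{E0} give
$$
\cN(w)\le C\bigl(\cD_\eps(w)^{1/2}+\eta^{1/2}+\eta^{-1/2}\eps|z|\,\|w\|\bigr)\,.
$$
Therefore $\cN(w)\le C(\eta^{1/2}+\eta^{-1/2}\eps|z|\kappa)$. The same bound holds for the adjoint remainder $w^*=R_\eps(z)^*h-\psi^a$.

\step{Step 3: duality.}
One has $(w,h)=-(\cE,\psi^a)-(\cE,w^*)$. By \eqref{E1} and Step 2, $|(w,h)|\le C\eta+C\eps|z|\kappa$. Taking the supremum over $g$ and $h$ gives $\kappa\le C\eta+C\eps|z|\kappa$. Hence there is $c_0>0$ such that $\kappa\le C\eta$ whenever $\eps|z|\le2c_0$.

\subsection{High frequencies}

Let $\eps|z|\ge2c_0$. By \eqref{R}, $\|R(z)\|\le C\eps$, so we must show that $\|R_\eps(z)\|\le C\eta$. This is clear if $\eps\Re z\ge c_0$. Assume therefore that $\tau=\eps\Im z$ satisfies $|\tau|\ge c_0$.

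Let $\|g\|\le1$, $f=R_\eps(z)g$, $\nu=(\|f\|+\eta)^{1/2}$ and $\ell=\eta^{1/2}$. It suffices to prove that
\begin{equation}\label{hf}
\|f\|\le C\ell\nu\,,
\end{equation}
since this means $\|f\|^2\le C\eta(\|f\|+\eta)$.

The energy identity gives $\cD_\eps(f)\le\|f\|$ and $(\Re z)\|f\|\le1$. By \eqref{Ent}, $F=(i\tau+T)f$ satisfies
\begin{equation}\label{F}
\eps^{-1}\|f^\perp\|_A+\|F\|_A+\ell^{-1}\|F\|_B\le C\nu\,,\qquad\|\la F\ra\|\le2\eps\,.
\end{equation}
One has $|f|\in D(T)$, $\bigl|T|f|\bigr|\le|F|$ and $\||f|^\perp\|_A\le\|f^\perp\|_A$. Thus $\cN(|f|)\le C\nu$. Let $J$ be given by Lemma \ref{LJ} for $w=|f|$, and let $c_l$ be its value on $B_l$.

\step{Step 1: the constants $c_l$ are small.}
Transversal chords of $B_l$ form a nonempty open subset of $\partial B_l\times\partial B_l$ (see the proof of Lemma \ref{Lchord}). As $N\ge2$, one of them is not normal to $\partial B_l$ at its first end. So there are small open sets $U,U'\subset\partial B_l$ such that the segments $[x,y]$, $(x,y)\in U\times U'$, are uniformly transversal chords, and such that $|x-y|$ has no critical point on $U\times U'$.

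Choose independently $(x,y)$ uniform in $U\times U'$, two numbers $s,s'$ uniform in $(0,\eta)$, and a speed $r$ distributed according to $\mu_0$, normalized. Set
$$
\omega=\frac{y-x}{|y-x|}\,,\qquad v=r\omega\,,\qquad x'=x-s\omega\,,\qquad y'=y+s'\omega\,.
$$
By transversality, $x',y'\in A^\eta$, and the laws of $(x',\pm v)$ and $(y',\pm v)$ have densities at most $C/\eta$ with respect to $dxd\mu$.

We integrate the equation from $x'$ to $y'$ with velocity $v$, and back with velocity $-v$. The two phases add up, and
$$
\bigl|e^{2i\tau|x'-y'|/r}-1\bigr|\,|f(x',v)|\le\sum_\pm\Bigl(|f^\perp(x',\pm v)|+|f^\perp(y',\pm v)|+\frac1r\int_{[x',y']}|F(\cdot,\pm v)|\Bigr)\,.
$$
The part of $[x',y']$ in $A$ has length at most $2\eta$. So the mean square of the right side is at most
$$
C\bigl(\eta^{-1}\|f^\perp\|_A^2+\eta\|F\|_A^2+\|F\|_B^2\bigr)\le C\eta\nu^2\,.
$$
By Lemma \ref{LJ} and \eqref{layer}, the mean square of $|f(x',v)|-c_l$ is also at most $C\eta\nu^2$.

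The random variable $|x-y|$ has a density. Its characteristic function is therefore bounded in modulus by some $\vartheta<1$ outside any given neighborhood of $0$. Since $|x'-y'|=|x-y|+s+s'$ and $|\tau|/r$ is bounded below, the mean square of $e^{2i\tau|x'-y'|/r}-1$ is at least $2-2\vartheta$. We conclude that $|c_l|\le C\ell\nu$.

By Lemma \ref{LJ} and \eqref{layer}, it follows that
\begin{equation}\label{BAl}
\|f\|_B+\|f\|_{A^\ell}\le C\ell\nu\,.
\end{equation}

\step{Step 2: the interior of $A$.}
The function $u=\chi_\ell f$ solves
$$
(i\tau+v\cdot\grad)u=H:=\chi_\ell F+f\,v\cdot\grad\chi_\ell\qquad\hbox{in }\R^N\,.
$$
By \eqref{F}, \eqref{BAl} and the identity $\la vf\ra=\la vf^\perp\ra$,
$$
\|H\|\le C\nu\,,\qquad\|\la H\ra\|\le C\ell\nu\,,\qquad\|u^\perp\|\le C\ell^2\nu\,.
$$
Take the Fourier transform in $x$, and then the first two moments in $v$:
$$
i\tau\la\hat u\ra+i\xi\cdot\la v\hat u^\perp\ra=\la\hat H\ra\,,\qquad i\Sigma\xi\la\hat u\ra+i\la v(\tau+v\cdot\xi)\hat u^\perp\ra=\la v\hat H\ra\,.
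$$
Use the first identity where $|\xi|\le|\tau|/\ell$ and the second elsewhere. Since $|\tau|\ge c_0$,
$$
\|\la u\ra\|\le C\bigl(\ell^{-1}\|u^\perp\|+\|\la H\ra\|+\ell\|H\|\bigr)\le C\ell\nu\,.
$$
Together with \eqref{BAl}, this proves \eqref{hf}, and hence \eqref{goal}.

\subsection{Optimality}

Let $r_\eps=\delta_\eps\mathbf1_B$ and $f^{in}=\mathbf1_{B_1}\in\cH$. Let $\rho(t)=S(t)f^{in}$, with value $\rho_1(t)$ on $B_1$, and set $e_\eps=\sup_{t\ge t_0}\|f_\eps(t)-\rho(t)\|$. The function $\rho_1$ is analytic for $t>0$, equals $1$ at $t=0$ and tends to $0$ at infinity. So it is not constant on $(t_0,t_0+1)$.

In particular $\grad\rho\not\equiv0$ on this interval. Since $\|f_\eps^\perp\|\le\|f_\eps-\rho\|$, Theorem \ref{T1} (b) gives $e_\eps\ge c\eps$.

In the interior of $B_1$, where $\grad\rho=0$, the first two moments of \eqref{Bol} yield
$$
\eps^2\partial_t^2\la f_\eps\ra+\delta_\eps\partial_t\la f_\eps\ra=\sum_{i,j}\partial_i\partial_j\la v_iv_j(f_\eps-\rho)\ra\,.
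$$
Test this equation against a smooth $\phi(t,x)$, compactly supported in $(t_0,t_0+1)$ times the interior of $B_1$, such that $\iint\dot\rho_1\phi\ne0$. This gives $c\delta_\eps\le Ce_\eps+C\eps^2$. Hence $e_\eps\ge c(\eps+\delta_\eps)$.

Finally, let $r_\eps=0$, and let $f^{in}\neq0$ have zero integral and compact support in the interior of $B_1$. Then $\Pi f^{in}=0$, while $\|f_\eps(t)\|=\|f^{in}\|$ for $t\le c\eps$. \qed

\section{Kernels without semi-detailed balance: proof of Theorem \ref{T4}}

For smooth kernels without \eqref{SDB}, the limit equation contains a drift term: see \cite{DGP}. We exploit the fact that this term is not continuous under uniform convergence of the kernel. The mechanism, in which small fast loops produce a drift, is familiar from the approximation of stochastic integrals \cite{McS}.

\step{Step 1: a family of kernels.}
Let $\gamma=(p,q):[-1,1]\to[\frac12,2]^2$ be continuous. Set $(\pi,D)=(p,q)$ for $|v|=1$ and $(\pi,D)=(\frac14,1)$ for $|v|=2$, and define
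$$
k(x,v,w)=\frac{\pi(x,w)}{D(x,v)D(x,w)\la\pi/D\ra(x)}\,.
$$
Then $L_x(D\phi)=\phi$ whenever $\la\pi\phi\ra=0$. Fix $f^{in}=g\in C^\infty_c((0,1))$, with $g\ge0$ and $g\not\equiv0$, and let
$$
u_\eps[\gamma]=\int_0^\infty e^{-t}f_\eps(t)dt\,.
$$

Suppose that $\gamma$ is smooth. Let $\rho[\gamma]$ be the solution of $\la\pi\ra(\rho-g)=\la\pi v^2(D\rho')'\ra$ with $\rho(\pm1)=0$. This equation is
\begin{equation}\label{ode}
(e^\Phi\rho')'=e^\Phi\,\frac{p+1/4}{pq+1}\,(\rho-g)\,,\qquad\Phi(x)=\int_{-1}^x\frac{pq'}{pq+1}dy\,.
\end{equation}
The function
$$
\rho-\eps Dv\rho'+\eps^2D\bigl(g-\rho+v^2(D\rho')'\bigr)
$$
solves $(1+G_\eps)u=g$ and the boundary condition up to errors $O(\eps)$ in $L^\infty$. By the maximum principle, $u_\eps[\gamma]\to\rho[\gamma]$ uniformly.

Now fix $\eps$. A modification of $\gamma$ on a set of small measure changes $u_\eps[\gamma]$ by a small amount in $X$, uniformly over all such modifications. This follows from Duhamel's formula on bounded time intervals and from the bound $0\le f_\eps\le\|g\|_\infty$.

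\step{Step 2: construction of $\gamma$.}
The form $p\,dq/(pq+1)$ has differential $dp\wedge dq/(pq+1)^2\ne0$. By running many times around a small circle through $(1,1)$, we obtain for each $j\ge1$ a smooth loop with the following properties. It equals $(1,1)$ near its ends, it stays within $1/(j+2)$ of that point, the integral of the form along it is $(-1)^{j+1}$, and the partial integrals are bounded by $2$.

Let $\gamma_n$ run through the $j$th loop on the interval $(\ell_j,2\ell_j)$ for each $j\le n$, and equal $(1,1)$ elsewhere. Take $\ell_1=\frac14$. Given $\gamma_n$, choose $\eps_n<1/n$ such that $\|u_{\eps_n}[\gamma_n]-\rho[\gamma_n]\|\le1/n$. Then choose $\ell_{n+1}<\ell_n/2$ so small that every modification of $\gamma_n$ on $(0,2\ell_{n+1})$ changes $u_{\eps_n}$ by at most $1/n$. The curves $\gamma_n$ converge uniformly to a continuous curve $\gamma$, and
$$
\|u_{\eps_n}[\gamma]-\rho[\gamma_n]\|\le2/n\,.
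$$

\step{Step 3: two different limit points.}
For $x>0$, set $\Psi(x)=-\int_x^1pq'(pq+1)^{-1}dy$, computed along $\gamma$. The functions $\Phi$ associated with the $\gamma_n$ are uniformly bounded. They converge pointwise to $(\Psi+1)\mathbf1_{x>0}$ along odd $n$, and to $\Psi\mathbf1_{x>0}$ along even $n$. Along these two subsequences, $\rho[\gamma_n]$ converges in $H^1_0(\Om)$ to the weak solutions of \eqref{ode} with these two functions $\Phi$.

Suppose that both limits are equal to $\rho$. The continuity of the two fluxes at $0$ gives
$$
\rho'(0-)=\lim_{x\to0+}e^\Psi\rho'=\lim_{x\to0+}e^{\Psi+1}\rho'\,,
$$
so that $\rho'(0-)=0$. But $\rho>0$ in $\Om$ by the strong maximum principle. On $(-1,0)$, $\rho$ is therefore a positive multiple of $\sinh(\sqrt{5/8}\,(x+1))$, and $\rho'(0-)>0$. This is a contradiction.

Thus $u_\eps[\gamma]$ has two distinct limit points. Since $f_\eps$ is uniformly bounded, it cannot converge in the sense of distributions. \qed

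\section{Conclusions}

Under semi-detailed balance, the diffusion approximation needs no regularity and no positivity of the scattering coefficient. If the velocities are not confined to an algebraic cone and none of the particles is at rest, the limit is always the diffusion equation with infinite diffusivity on $\{\si=0\}$. Otherwise the limit may keep a kinetic component, which is described by \eqref{Lim}.

Three points are not settled here. First, the condition on $\mu$ in Theorem \ref{T2} is only shown to be sufficient, and we do not know exactly which measures give $\cV=\cV_0$ for every $\si$. Second, when $\cV\ne\cV_0$, we have not identified the limit for families $r_\eps$ outside cases (II) and (III). Third, Theorem \ref{T4} shows that a theory without \eqref{SDB} needs more than continuity of the kernel, but it does not determine how much more.

\appendix
\section{Auxiliary lemmas}

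We have used the inequality of Gagliardo and Loomis--Whitney \cite{Ga,LW}. If $N\ge2$ and $g_j\ge0$ does not depend on the $j$th coordinate in a fixed basis of $\R^N$, then
\begin{equation}\label{Gag}
\int_{\R^N}\prod_{j=1}^Ng_j\,dx\le C\prod_{j=1}^N\|g_j\|_{L^{N-1}(\R^{N-1})}\,.
\end{equation}
In Lemma \ref{Lcomp} it is applied to $g_j=f_n^\sharp(\pi_j\,\cdot,v_j)^{2/(N-1)}$.

\begin{lem}\label{LCM}
Let $A$ be a bounded open set of class $C^2$. Let $u\in L^2(A)$ satisfy $\grad u=Y_1+Y_2$ with $Y_1\in L^2(A)^N$ and $Y_2\in H^{-1}(A)^N$. Then there is $\rho\in H^1(A)$ such that
$$
\|\rho\|_{H^1}\le C(\|Y_1\|_{L^2}+\|u\|_{L^2})\,,\qquad\|u-\rho\|_{L^2}\le C\|Y_2\|_{H^{-1}}\,.
$$
\end{lem}

\begin{proof}
We use the following result of Costabel and McIntosh \cite[Section 3]{CM}. If a bounded domain $O$ is starlike with respect to a ball, there are $\vartheta\in C_c^\infty(O)$ and an operator $\mathcal R$, bounded from $H^s(O)^N$ to $H^{s+1}(O)$ for every real $s$, such that $\mathcal R\grad u=u-\int\vartheta u$.

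Cover $\overline A$ by finitely many open sets whose intersections $O_j$ with $A$ are of this type, and take a subordinate smooth partition of unity $\varphi_j$. Set $\rho=\sum\varphi_j(\mathcal R_jY_1+\int\vartheta_ju)$. Then $u-\rho=\sum\varphi_j\mathcal R_jY_2$.
\end{proof}

\begin{lem}\label{Lchord}
Let $D\subset\R^N$, $N\ge2$, be a bounded connected open set of class $C^2$. For $x\in\partial D$ and an inward unit vector $\omega$, let $y$ be the first point where the ray $x+s\omega$, $s>0$, meets $\partial D$. Set
$$
\cC(g)=\int_{\partial D}\int_{\omega\cdot n_x<0}|g(y)-g(x)|^2(\omega\cdot n_x)^2(\omega\cdot n_y)^2d\omega\,dS(x)\,.
$$
Then $\inf_c\|g-c\|^2_{L^2(\partial D)}\le C\,\cC(g)$ for all $g\in L^2(\partial D)$.
\end{lem}

\begin{proof}
A transversal chord is a segment $[x,y]$ whose interior lies in $D$ and which meets $\partial D$ transversally at $x$ and $y$. This is an open condition on $(x,y)$. Every $x\in\partial D$ is an end of such a chord, by Sard's theorem applied to the map $y\mapsto(y-x)/|y-x|$ on $\partial D\setminus\{x\}$.

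Call an open set $U\subset\partial D$ \emph{good} if $\inf_c\|g-c\|^2_{L^2(U)}\le C_U\cC(g)$ for all $g$. The union of two good sets which intersect is good. Near a transversal chord, $d\omega=|\omega\cdot n_y||x-y|^{1-N}dS(y)$. So its two ends have neighborhoods $U$ and $U'$ such that
$$
\iint_{U\times U'}|g(x)-g(y)|^2dS(x)dS(y)\le C\,\cC(g)\,,
$$
and $U\cup U'$ is good.

By compactness, $\partial D$ is a finite union of good sets. Merging those which intersect, we obtain a finite partition of $\partial D$ into good sets, which are then compact. Suppose that there are at least two of them. Let $\Gamma$ be one, and let $\Gamma'$ be the union of the others. Since $D$ is connected, some point of $D$ is equidistant from $\Gamma$ and $\Gamma'$. The largest open ball in $D$ centered at this point touches $\Gamma$ at some $x$ and $\Gamma'$ at some $y$. Then $[x,y]$ is a transversal chord, which allows one more merger. After finitely many steps, $\partial D$ itself is good.
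\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} G. Bal, \emph{Transport through diffusive and nondiffusive regions, embedded objects, and clear layers}, SIAM J. Appl. Math. 62 (2002), 1677--1697.

\bibitem{BBGS} C. Bardos, E. Bernard, F. Golse, R. Sentis, \emph{The diffusion approximation for the linear Boltzmann equation with vanishing scattering coefficient}, Commun. Math. Sci. 13 (2015), 641--671; arXiv:1309.1774.

\bibitem{BGPS} C. Bardos, F. Golse, B. Perthame, R. Sentis, \emph{The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation}, J. Funct. Anal. 77 (1988), 434--460.

\bibitem{BP} C. Bardos, K. D. Phung, \emph{Observation estimate for kinetic transport equation by diffusion approximation}, arXiv:1605.01954.

\bibitem{BSS} C. Bardos, R. Santos, R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984), 617--649.

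\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979), 53--157.

\bibitem{CM} M. Costabel, A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem{DGP} P. Degond, T. Goudon, F. Poupaud, \emph{Diffusion limit for nonhomogeneous and non-micro-reversible processes}, Indiana Univ. Math. J. 49 (2000), 1175--1198.

\bibitem{ES} H. Egger, M. Schlottbom, \emph{Diffusion asymptotics for linear transport with low regularity}, Asymptot. Anal. 89 (2014), 365--377.

\bibitem{Ga} E. Gagliardo, \emph{Propriet\`a di alcune classi di funzioni in pi\`u variabili}, Ricerche Mat. 7 (1958), 102--137.

\bibitem{KLT} S. Kr\'ol, Y. Latushkin, Y. Tomilov, \emph{Diffusion phenomena for evolution equations}, arXiv:2611.14951.

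\bibitem{Ku} T. G. Kurtz, \emph{A limit theorem for perturbed operator semigroups with applications to random evolutions}, J. Funct. Anal. 12 (1973), 55--67.

\bibitem{LK} E. W. Larsen, J. B. Keller, \emph{Asymptotic solution of neutron transport problems for small mean free paths}, J. Math. Phys. 15 (1974), 75--81.

\bibitem{LW} L. H. Loomis, H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

\bibitem{McS} E. J. McShane, \emph{Stochastic differential equations and models of random processes}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. 3 (1972), 263--294.

\bibitem{Ou} Z. Ouyang, \emph{Diffusive limit of the unsteady neutron transport equation in bounded domains}, arXiv:2303.15424.

\bibitem{Pap} G. Papanicolaou, \emph{Asymptotic analysis of transport processes}, Bull. Amer. Math. Soc. 81 (1975), 330--392.

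\bibitem{Pr} J. Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. 284 (1984), 847--857.

\bibitem{Sh} V. A. Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem{SSW} K. T. Smith, D. C. Solmon, S. L. Wagner, \emph{Practical and mathematical aspects of the problem of reconstructing objects from radiographs}, Bull. Amer. Math. Soc. 83 (1977), 1227--1270.

\end{thebibliography}

\end{document}
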